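\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\title{Bayesian Manifold Regression: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonparametric regression with many predictors becomes feasible when the predictors lie on a manifold of low dimension. A theorem of Yang and Dunson says that a randomly rescaled squared exponential Gaussian process prior then attains the minimax rate for the intrinsic dimension, up to a logarithmic factor, without any estimate of the manifold. We give a short, self-contained proof, for the full range of smoothness and with the same powers of the logarithm. Truncating and rounding Taylor coefficients produces one finite set of functions that approximates the process at all relevant bandwidths. A neighborhood of this set is the sieve, and the pigeonhole principle gives the small ball probability. The proof needs no reproducing kernel Hilbert spaces, Gaussian isoperimetry or curvature expansions.
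\end{abstract}

\section{Introduction}

High-dimensional predictors often have few degrees of freedom, and a good regression method should profit from this. Consider the model
\begin{equation}\label{eq:model}
Y_i=f(X_i)+e_i,\qquad e_i\overset{iid}{\sim}N(0,\sigma^2),\qquad i=1,\ldots,n,
\end{equation}
where $\sigma>0$ is known and the $X_i$ are fixed points of a $d$-dimensional compact manifold $\M\subset\bbR^D$. The minimax rate for an $s$-smooth function of $D$ variables is $n^{-s/(2s+D)}$ \cite{Stone}. The main theorem of Yang and Dunson \cite[Theorem 2.1]{YD} states that, for $s\le2$, a Gaussian process (GP) prior built from Euclidean distances contracts at the rate $n^{-s/(2s+d)}(\log n)^{d+1}$. The ambient dimension appears in neither exponent.

The argument in \cite{YD} adapts that of van der Vaart and van Zanten \cite{VZ}, and is organized around the reproducing kernel Hilbert space (RKHS) of the process. The entropy of the RKHS unit ball is bounded by analytic continuation along polynomial approximations of the exponential map. The theory of Kuelbs and Li \cite{KL} and Li and Linde \cite{LL} turns this into a small ball probability. The dependence on the bandwidth has to be traced through their proofs, a long step that is only sketched in \cite[Lemma 4.6]{VZ}. Borell's inequality then supplies a sieve for each bandwidth. These sieves are merged by a nesting property of the RKHSs, with a separate argument for nearly constant paths.

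Later work has broadened the setting while keeping the RKHS at its center. Hamm and Steinwart \cite{HS} analyze Gaussian support vector machines on sets of low box-counting dimension. Their logarithmic exponent is $D+1$, improving to $d+1$ on infinitely differentiable manifolds. Tang, Wu, Cheng and Dunson \cite{TWCD} give the closest Bayesian result. They allow general sets of low dimension, and every $s>0$ on smooth manifolds, but their logarithmic exponents involve $D$. Lei, Shi and Yuan \cite{LSY} extend high-order Gaussian approximation to Besov functions on smooth manifolds.

In this article we prove the theorem of \cite{YD} by working with the sample paths directly. Near each point of $\M$ we truncate the Taylor series of the process at logarithmic degree in the $d$ tangent variables, and at \emph{bounded} degree in the $D-d$ normal variables. Rounding the coefficients leaves a finite set of functions, and this one set replaces all the steps just described. The only geometry required is that $\M$ is locally a graph over its tangent plane.

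Several ingredients are borrowed. Nets of piecewise polynomials go back to Kolmogorov and Tihomirov \cite{KT} and are used in \cite{VZ,YD}. The power series of the Gaussian kernel is classical; see \cite{SHS}, and \cite{Kuhn} for its use in entropy bounds. The link between finite approximations of a Gaussian process and its small ball probabilities is known from quantization theory \cite{DFMS,GLP}. We smooth the regression function with the operator of Ye and Zhou \cite{YZ}, as \cite{YD} does, but compute in tangent plane coordinates, as in \cite{CL}. The contribution here is the unequal truncation, and its use to obtain both the sieve and the prior mass.

Section 2 states the theorem. Section 3 presents four auxiliary lemmas, and Section 4 contains the proofs. The appendix verifies a standard geometric fact.

\section{Gaussian Processes on Manifolds}

\subsection{Background}

Let $\M$ be a compact $C^\gamma$ submanifold of $\bbR^D$ of dimension $d\ge1$, without boundary, and let $V$ be its volume measure. A function belongs to $C^s(\M)$ if, in each chart, it is locally $s$-H\"older (when $0<s\le1$) or has a locally $(s-1)$-H\"older gradient (when $1<s\le2$). We write $|\cdot|$ for the Euclidean or operator norm, $\|\cdot\|_\infty$ for the supremum norm on $\M$, and $\|f\|_n^2=n^{-1}\sum_i f(X_i)^2$. The $\epsilon$-covering number of $B$ is $N(\epsilon,B,\|\cdot\|_\infty)$. For a finite set $\G$ of bounded functions, $\dist(f,\G)=\min_{g\in\G}\|f-g\|_\infty$.

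Let $W$ be the centered GP on $\bbR^D$ with covariance $\exp(-|x-y|^2)$. The rescaled process $W^a(x)=W(ax)$, $x\in\M$, has covariance $K^a(x,y)=\exp(-a^2|x-y|^2)$. The prior $\Pi$ on $C(\M)$ is the law of $W^A$, where
\begin{equation}\label{eq:prior}
A^d\sim Ga(a_0,b_0)\quad\text{independently of }W,
\end{equation}
and $Ga(a_0,b_0)$ has density proportional to $t^{a_0-1}e^{-b_0t}$.\footnote{The statement in \cite{YD} cross-references the Euclidean prior, in which $A^D$ is Gamma. The prior proposed there, and used in its proof, is \eqref{eq:prior}. Inserting a factor $1/2$ in the exponent of $K^a$ only changes $b_0$.} The data $S_n$ are generated by \eqref{eq:model} with $f=f_0$.

\subsection{Convergence rate under fixed design}

\begin{theorem}[{\cite[Theorem 2.1]{YD}}]\label{thm:main}
Let $f_0\in C^s(\M)$ with $0<s\le\min\{2,\gamma-1\}$. Put $\kappa_1=(1+d)/(2+d/s)$ and $\kappa_2=(1+d)/2$. There are constants $L_1,L_2,L_3$ and Borel sets $B_n\subset C(\M)$ such that, with
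\[
\epsilon_n=L_1n^{-s/(2s+d)}(\log n)^{\kappa_1},\qquad
\bar\epsilon_n=L_2\,\epsilon_n(\log n)^{\kappa_2},
\]
we have for all large $n$
\begin{align}
P(\|W^A-f_0\|_\infty\le\epsilon_n)&\ge e^{-n\epsilon_n^2},\label{eq:mass}\\
P(W^A\notin B_n)&\le e^{-4n\epsilon_n^2},\label{eq:sieve}\\
\log N(\bar\epsilon_n,B_n,\|\cdot\|_\infty)&\le n\bar\epsilon_n^2.\label{eq:entropy}
\end{align}
Moreover, $\Pi(\|f-f_0\|_n>L_3\bar\epsilon_n\mid S_n)\to0$ in probability. Since $\kappa_1+\kappa_2<d+1$, the posterior contracts at least at the rate $n^{-s/(2s+d)}(\log n)^{d+1}$.
\end{theorem}

The proof uses slightly less than is assumed: $\gamma\ge1+s/2$ can replace $\gamma\ge1+s$. From now on the hypotheses of the theorem are in force. Constants $C$, and those implicit in $O(\cdot)$, may change from line to line and depend on $\M,D,f_0,s,a_0,b_0,\sigma$. They never depend on $n$, on the scales $a$ and $r$, or on a point of $\M$.

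\section{Auxiliary results}

\subsection{Local coordinates}

The first lemma is the inverse function theorem, made uniform by compactness. Its proof is in the appendix.

\begin{lemma}\label{le:graph}
There are $\delta,C>0$ with the following property. For every $p\in\M$ there are an orthogonal matrix $Q_p$, a vector $\ell_p\in\bbR^d$ and a $C^1$ map $\nu_p:\{u\in\bbR^d:|u|<\delta\}\to\bbR^{D-d}$ such that the image of
\[
\phi_p(u)=p+Q_p\big(u,\nu_p(u)\big)
\]
lies in $\M$ and contains $\{x\in\M:|x-p|<\delta\}$, and
\begin{equation}\label{eq:graph}
|\nu_p(u)|\le C|u|^{1+s/2},\quad
|\nu_p'(u)|\le C|u|^{s/2},\quad
|f_0(\phi_p(u))-f_0(p)-\ell_p\cdot u|\le C|u|^s.
\end{equation}
Also, for $r\ge1$, at most $Cr^d$ balls of radius $1/r$ with centers in $\M$ suffice to cover $\M$.
\end{lemma}

\subsection{Finite approximation of the process}

Magnify a piece of $\M$ of radius $1/r$ by the factor $r$. By \eqref{eq:graph}, the result lies in a slab of width one and thickness $O(r^{-s/2})$. In a Taylor expansion on this slab, each power of a tangent variable gains a constant factor, whereas each power of a normal variable gains a power of $r$. Polynomial accuracy therefore takes only $O((\log r)^d)$ coefficients, each specified by $O(\log r)$ digits. There are $O(r^d)$ pieces, which explains the count in our key lemma.

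\begin{lemma}\label{le:net}
For every large $r$ there is a finite set $\G_r$ of bounded functions on $\M$ such that $\log\#\G_r\le Cr^d(\log r)^{d+1}$ and
\[
P\big(\dist(W^a,\G_r)>r^{-4}\big)\le e^{-r^d}\qquad\text{for all }0<a\le r.
\]
\end{lemma}

The exponent $4$ is merely convenient, and the same proof gives any fixed exponent. By contrast, the entropy bound in \cite[Lemma 5.4]{YD} is limited to accuracies coarser than $a^{-(\gamma-1)}$. Having accuracy to spare is what lets us use a union bound in place of Borell's inequality.

\subsection{Decentering}

To move from the origin to $f_0$ we use the kernel average
\[
h_a(x)=\Big(\frac a{\sqrt\pi}\Big)^d\int_\M K^a(x,y)f_0(y)\,dV(y).
\]

\begin{lemma}\label{le:approx}
For $a\ge1$, $\|h_a-f_0\|_\infty\le Ca^{-s}$.
\end{lemma}

\subsection{Small ball probability}

Two independent copies of $W^a$ fall near the same element of $\G_a$ with probability at least of order $1/\#\G_a$, and their difference is a multiple of another copy. This bounds the probability of a small ball at the origin. Shifting by $h_a$ gives the following.

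\begin{lemma}\label{le:ball}
For every large $a$,
\[
P\big(\|W^a-f_0\|_\infty\le Ca^{-s}\big)\ge\exp\{-Ca^d(\log a)^{d+1}\}.
\]
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma \ref{le:net}}

\emph{Step 1 (Size of the Taylor coefficients).}
For an entire function $F(z)=\sum_\alpha c_\alpha z^\alpha$ of $D$ variables put $\|F\|_*=\sum_\alpha|c_\alpha|2^{|\alpha|}$, where $|\alpha|=\alpha_1+\cdots+\alpha_D$. This norm is submultiplicative. With independent standard normal variables $\xi_\alpha$, we can realize $W$ as
\[
W(z)=e^{-(z_1^2+\cdots+z_D^2)}\sum_\alpha\xi_\alpha\frac{2^{|\alpha|/2}}{\sqrt{\alpha!}}\,z^\alpha,
\]
because the right side has covariance $e^{-|x|^2-|y|^2+2x\cdot y}$ at real points $x,y$. The sum of the absolute values of the terms has finite mean for every $z$, so $W$ is almost surely entire. By submultiplicativity,
\[
\|W\|_*\le\sum_\alpha w_\alpha|\xi_\alpha|,\qquad
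w_\alpha=\frac{e^{4D}8^{|\alpha|/2}}{\sqrt{\alpha!}},\qquad
w:=\sum_\alpha w_\alpha<\infty.
\]
Jensen's inequality with weights $w_\alpha/w$ gives $Ee^{\|W\|_*/w}\le Ee^{|\xi_0|}\le4$. Hence
\begin{equation}\label{eq:tail}
P(\|W\|_*>r^{d+1})\le4\exp(-r^{d+1}/w).
\end{equation}

\emph{Step 2 (The monomials to keep).}
By Lemma \ref{le:graph}, we can partition $\M$ into $m\le Cr^d$ cells $\M_i$, each within distance $1/r$ of a point $p_i\in\M$. On $\M_i$ use the coordinates $z(x)=rQ_{p_i}^T(x-p_i)$. For large $r$, every $x\in\M_i$ equals $\phi_{p_i}(u)$ for some $|u|\le1/r$. Then $z(x)=(ru,r\nu_{p_i}(u))$, so
\[
|z_j(x)|\le1\quad(j\le d),\qquad |z_j(x)|\le Cr^{-s/2}\le r^{-s/4}\quad(j>d).
\]
Let $\Lambda$ be the set of multi-indices $\alpha$ with
\[
\alpha_j\le(d+6)\log_2r\quad(j\le d),\qquad \alpha_j\le4(d+6)/s\quad(j>d).
\]
Then $\#\Lambda\le C(\log r)^d$, and
\begin{equation}\label{eq:drop}
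2^{-|\alpha|}\,|z(x)^\alpha|\le r^{-d-6}\qquad\text{for all }\alpha\notin\Lambda,\ x\in\M.
\end{equation}
Indeed, both factors on the left are at most one. The first is at most $r^{-d-6}$ if a constraint with $j\le d$ fails, and the second is if a constraint with $j>d$ fails.

\emph{Step 3 (Rounding).}
Let $\G_r$ consist of all functions that on each cell $\M_i$ have the form $\sum_{\alpha\in\Lambda}\theta_{i,\alpha}z(x)^\alpha$, with $\theta_{i,\alpha}\in r^{-5}\mathbb Z$ and $|\theta_{i,\alpha}|\le r^{d+1}$. Then
\[
\log\#\G_r\le m\,\#\Lambda\,\log(2r^{d+6}+1)\le Cr^d(\log r)^{d+1}.
\]
Fix $0<a\le r$. On $\M_i$ we have $W^a(x)=F_i(z(x))$, where
\[
F_i(z)=W\big(ap_i+(a/r)Q_{p_i}z\big).
\]
The law of $W$ is invariant under rigid motions, so $F_i$ has the law of $z\mapsto W((a/r)z)$. As $a/r\le1$, the latter function has norm at most $\|W\|_*$. By \eqref{eq:tail} and a union bound, $\max_i\|F_i\|_*\le r^{d+1}$ outside an event of probability at most $4m\exp(-r^{d+1}/w)$, which is below $e^{-r^d}$ for large $r$.

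Suppose that $\max_i\|F_i\|_*\le r^{d+1}$. In each $F_i$, delete the terms with $\alpha\notin\Lambda$ and round the other coefficients toward zero to multiples of $r^{-5}$. This produces an element of $\G_r$. The deletion changes values on $\M$ by at most $r^{d+1}r^{-d-6}=r^{-5}$, by \eqref{eq:drop}, and the rounding by at most $\#\Lambda\,r^{-5}$. The total is at most $r^{-4}$ for large $r$. \qed

\subsection{Proof of Lemma \ref{le:approx}}

Fix $p\in\M$. Points outside the image of $\phi_p$ are at distance at least $\delta$ from $p$, and contribute $O(a^de^{-a^2\delta^2})=O(a^{-s})$ to $h_a(p)$. On the image, $|\phi_p(u)-p|^2=|u|^2+|\nu_p(u)|^2$ and $dV=J(u)\,du$, where $J=\det(I+(\nu_p')^T\nu_p')^{1/2}$. Thus
\[
h_a(p)=\int_{|u|<\delta}\Big(\frac a{\sqrt\pi}\Big)^de^{-a^2|u|^2}
\Big[e^{-a^2|\nu_p(u)|^2}J(u)f_0(\phi_p(u))\Big]du+O(a^{-s}).
\]
By \eqref{eq:graph}, $J(u)=1+O(|u|^s)$ and $0\le1-e^{-a^2|\nu_p(u)|^2}\le Ca^2|u|^{2+s}$, and the bracket equals
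\[
f_0(p)+\ell_p\cdot u+O\big(|u|^s+a^2|u|^{2+s}\big).
\]
The weight in front of the bracket is a probability density on $\bbR^d$ whose absolute moment of order $k$ is a constant times $a^{-k}$. The remainder therefore integrates to $O(a^{-s})$. The linear term integrates to zero by symmetry. The constant term gives $f_0(p)+O(a^{-s})$, since $\{|u|\ge\delta\}$ has mass $O(a^{-s})$ by Markov's inequality. \qed

\subsection{Proof of Lemma \ref{le:ball}}

\emph{Step 1 (The ball at the origin).}
Enumerate $\G_a$, and label a function by the first $g\in\G_a$ within distance $a^{-4}$ of it, if there is one. Let $\pi_g$ be the probability that $W^a$ has label $g$. Lemma \ref{le:net} gives $\sum_g\pi_g\ge1/2$. If independent copies $W_1,W_2$ of $W^a$ have the same label, then $\|W_1-W_2\|_\infty\le2a^{-4}$. Since $(W_1-W_2)/\sqrt2$ has the law of $W^a$, the event $\Omega=\{\|W^a\|_\infty\le2a^{-4}\}$ satisfies, by Cauchy--Schwarz,
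\begin{equation}\label{eq:center}
P(\Omega)\ge\sum_g\pi_g^2\ge\frac1{4\,\#\G_a}\ge\exp\{-Ca^d(\log a)^{d+1}\}.
\end{equation}

\emph{Step 2 (The shift).}
This is the usual Cameron--Martin argument; compare \cite{KLL}. The variable $Z=(a/\sqrt\pi)^d\int_\M W^af_0\,dV$ is jointly Gaussian with $W^a$, and
\[
E[ZW^a(x)]=h_a(x),\qquad v:=EZ^2=\Big(\frac a{\sqrt\pi}\Big)^d\int_\M h_af_0\,dV\le Ca^d,
\]
because $h_a$ is bounded uniformly in $a$ by Lemma \ref{le:approx}. Under the measure with density $e^{-Z-v/2}$, the process $W^a$ is Gaussian with mean $-h_a$ and unchanged covariance, as one sees from the moment generating functions of its finite-dimensional marginals. Since $(W^a,Z)$ and $(-W^a,-Z)$ have the same law,
\[
P(\|W^a-h_a\|_\infty\le2a^{-4})=E\big[1_\Omega e^{-Z-v/2}\big]
=e^{-v/2}E[1_\Omega\cosh Z]\ge e^{-Ca^d}P(\Omega).
\]
Combine this with \eqref{eq:center} and Lemma \ref{le:approx}. \qed

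\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1 (Prior mass).}
Let $a_n=\{n/(\log n)^{d+1}\}^{1/(2s+d)}$, so that
\[
\epsilon_n=L_1a_n^{-s},\qquad n\epsilon_n^2=L_1^2a_n^d(\log n)^{d+1}.
\]
The Gamma density gives $P(a_n\le A\le2a_n)\ge\exp(-Ca_n^d)$. Conditioning on $A$ in this interval and applying Lemma \ref{le:ball},
\[
P\big(\|W^A-f_0\|_\infty\le Ca_n^{-s}\big)\ge\exp\{-Ca_n^d(\log n)^{d+1}\}.
\]
This is \eqref{eq:mass} once $L_1\ge1$ is large enough.

\emph{Step 2 (Sieve and entropy).}
Define $r_n$ by $r_n^d=c\,n\epsilon_n^2$, with a constant $c\ge1$, and let $B_n$ be the closed set
\[
B_n=\{f\in C(\M):\dist(f,\G_{r_n})\le\epsilon_n^2\}.
\]
For large $n$ we have $r_n\ge a_n\ge1$, so $r_n^{-4}\le a_n^{-2s}\le\epsilon_n^2$. Lemma \ref{le:net} and the Gamma tail give
\begin{equation}\label{eq:out}
P(W^A\notin B_n)\le P(A>r_n)+e^{-r_n^d}\le e^{-b_0r_n^d/2}+e^{-r_n^d}\le e^{-(4+\sigma^{-2})n\epsilon_n^2}
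\end{equation}
if $c$ is large enough. This proves \eqref{eq:sieve}. Since $r_n\le n$ eventually, we can choose $L_2\ge1$ so that
\begin{equation}\label{eq:count}
\log\#\G_{r_n}\le Cn\epsilon_n^2(\log n)^{d+1}\le n\bar\epsilon_n^2.
\end{equation}
The set $B_n$ is a union of $\#\G_{r_n}$ sets of diameter at most $2\epsilon_n^2\le\bar\epsilon_n$, which proves \eqref{eq:entropy}.

\emph{Step 3 (The posterior).}
The passage from such bounds to contraction is standard \cite{GGV,SW}. For Gaussian errors it is short enough to include. Write $\langle e,h\rangle=\sum_ie_ih(X_i)$. The posterior is proportional to $R(f)\,d\Pi(f)$, where
\[
\sigma^2\log R(f)=\langle e,f-f_0\rangle-\tfrac n2\|f-f_0\|_n^2,\qquad ER(f)=1.
\]
Each of the following holds with probability tending to one.
\begin{enumerate}
\item[(a)] $\int R\,d\Pi\ge e^{-(1+\sigma^{-2})n\epsilon_n^2}$. To see this, let $\bar h$ be the prior mean of $f-f_0$ given $\|f-f_0\|_\infty\le\epsilon_n$. By \eqref{eq:mass} and Jensen's inequality,
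\[
\log\int R\,d\Pi\ge-n\epsilon_n^2+\sigma^{-2}\big(\langle e,\bar h\rangle-n\epsilon_n^2/2\big).
\]
The variable $\langle e,\bar h\rangle$ is centered with variance at most $\sigma^2n\epsilon_n^2$, so it exceeds $-n\epsilon_n^2/2$ with probability tending to one.
\item[(b)] $\int_{B_n^c}R\,d\Pi\le e^{-(2+\sigma^{-2})n\epsilon_n^2}$, by \eqref{eq:out} and Markov's inequality.
\item[(c)] $\sum_i|e_i|\le\sigma n$, and $\langle e,g-f_0\rangle\le2\sigma n\bar\epsilon_n\|g-f_0\|_n$ for every $g\in\G_{r_n}$. The first claim is the law of large numbers. The second fails for a given $g$ with probability at most $e^{-2n\bar\epsilon_n^2}$, so it follows from \eqref{eq:count}.
\end{enumerate}
Take $L_3=\max\{1,20\sigma\}$ and let $f\in B_n$ have $\rho:=\|f-f_0\|_n>L_3\bar\epsilon_n$. Comparing $f$ with a nearest $g\in\G_{r_n}$ and using (c), we get for large $n$
\[
\langle e,f-f_0\rangle\le2\sigma n\bar\epsilon_n(\rho+\epsilon_n^2)+\sigma n\epsilon_n^2
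\le5\sigma n\bar\epsilon_n\rho\le n\rho^2/4.
\]
Hence $R(f)\le e^{-n\bar\epsilon_n^2/(4\sigma^2)}$. Together with (a) and (b), this gives
\[
\Pi\big(\|f-f_0\|_n>L_3\bar\epsilon_n\mid S_n\big)
\le e^{-n\epsilon_n^2}+\exp\Big\{(1+\sigma^{-2})n\epsilon_n^2-\frac{n\bar\epsilon_n^2}{4\sigma^2}\Big\}.
\]
The right side tends to zero, because $n\epsilon_n^2\to\infty$ and $\bar\epsilon_n/\epsilon_n\to\infty$. \qed

\vskip1.5em\centerline{\Large\bf Appendix}

\section{Geometric Properties}

\subsection{Proof of Lemma \ref{le:graph}}

By compactness, $\M$ is a finite union of Lipschitz images of $d$-dimensional cubes. The images of grids of mesh proportional to $1/r$ give the covering bound.

The remaining assertions survive a decrease of $\delta$, since $|u|\le|\phi_p(u)-p|$. By compactness it is then enough to find $\delta$ and $C$ that work for all $p$ near a given point. Let $\psi$ be a chart, from an open subset of $\bbR^d$ onto an open subset of $\M$, that sends $0$ to this point. Since $\gamma\ge1+s/2$ and $s\le 2$, the derivative $\psi'$ is locally $(s/2)$-H\"older. Choose $\lambda,\tau>0$ such that, on the ball $U=\{|y|\le2\tau\}$, all singular values of $\psi'$ are at least $2\lambda$ and $|\psi'(y)-\psi'(\tilde y)|\le\lambda$.

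Let $p=\psi(v)$ with $|v|\le\tau$. Take an orthogonal $Q_p$ whose first $d$ columns span the range of $\psi'(v)$, and write
\[
Q_p^T(\psi(y)-p)=\big(H(y),G(y)\big)\in\bbR^d\times\bbR^{D-d}.
\]
Then $H(v)$, $G(v)$ and $G'(v)$ vanish, $|H'(v)^{-1}|\le1/(2\lambda)$, and $|H'-H'(v)|\le\lambda$ on $U$. Hence $|H(y)-H(\tilde y)|\ge\lambda|y-\tilde y|$ on $U$. For $|u|<\lambda\tau$, the map $y\mapsto y+H'(v)^{-1}(u-H(y))$ is a contraction of $\{|y-v|\le\tau\}$ into itself. Its fixed point $y(u)$ solves $H(y(u))=u$. The inverse function theorem shows that $y(\cdot)$ is $C^1$, and we have $y(0)=v$ and $|y'|\le1/\lambda$.

Set $\nu_p(u)=G(y(u))$, so that $\phi_p(u)=\psi(y(u))\in\M$. Then
\[
|\nu_p'(u)|\le\lambda^{-1}|G'(y(u))-G'(v)|\le C|u|^{s/2},
\]
and integration gives $|\nu_p(u)|\le C|u|^{1+s/2}$.

If $s\le1$, the bound on $f_0$ holds with $\ell_p=0$ because $y(\cdot)$ is Lipschitz. If $s>1$, Taylor's formula for $f_0\circ\psi$ and for $H$ gives
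\begin{align*}
f_0(\phi_p(u))&=f_0(p)+\nabla(f_0\circ\psi)(v)\cdot(y(u)-v)+O(|u|^s),\\
y(u)-v&=H'(v)^{-1}u+O(|u|^{1+s/2}).
\end{align*}
As $1+s/2\ge s$, substituting the second line in the first completes \eqref{eq:graph}. All constants are uniform in $|v|\le\tau$.

Finally, $\psi(U)$ is a neighborhood in $\M$ of the compact set $\psi(\{|v|\le\tau\})$. So there is $0<\delta\le\lambda\tau$, independent of $v$, such that each $x\in\M$ with $|x-p|<\delta$ equals $\psi(y)$ for some $y\in U$. Then $u=H(y)$ satisfies $|u|<\delta$, and the injectivity of $H$ gives $x=\phi_p(u)$. \qed

\end{document}
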